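\documentclass{siamart220329}

\usepackage{fullpage,amsmath,amsfonts,amssymb,booktabs}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\FF{{\mathbb F}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\kk{{\Bbbk}}
\def\one{{\mathbf 1}}
\def\ee{{\mathbf e}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\vol}{vol}

\newsiamremark{remark}{Remark}
\newsiamremark{example}{Example}

\begin{document}
\title{A new bound for the maximal rank of tensors over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximal rank of tensors over the integers and over arbitrary commutative rings. For each order $d\ge3$ we decompose a tensor with indeterminate entries by a formula which has integer coefficients and no division. The number of summands is asymptotically the counting lower bound multiplied by the normalized volume of a hyperplane section of the polydisc, and this factor never exceeds $2$. In particular, every $n\times n\times n$ tensor over a commutative ring has rank at most $(1-\frac{3\sqrt3}{4\pi}+o(1))n^2\approx0.5865\,n^2$. This improves the bound $\frac34n^2$ obtained by Howell in 1978 for principal ideal domains. Over the integers, the decomposition can be computed in polynomial time.
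\end{abstract}

\begin{MSCcodes}
15A69, 14N07, 13P99, 05B40, 68Q25
\end{MSCcodes}
\tableofcontents

\section{Introduction}\label{intro}

The rank of a tensor is the length of its shortest expression as a sum of products of vectors. It depends on the scalars which are allowed, and we ask how large it can be when the scalars form only a ring.

Let $R$ be a nonzero commutative ring with unit, and let $T\in R^{n_1}\otimes\cdots\otimes R^{n_d}$. We write $\rank_R(T)$ for the least $r$ such that
\begin{equation}\label{decomp}
T=\sum_{l=1}^{r}x_{l,1}\otimes x_{l,2}\otimes\cdots\otimes x_{l,d}\qquad\text{with }x_{l,j}\in R^{n_j}.
\end{equation}
The largest value of $\rank_R(T)$ in this format is the \textit{maximal rank}, denoted by $\mr_R(n_1,\ldots,n_d)$. For $d=3$ it is the worst-case number of multiplications in an optimal bilinear algorithm with constants in $R$.

A count of parameters gives
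\begin{equation}\label{counting}
\mr_R(n_1,\ldots,n_d)\ \ge\ \frac{n_1n_2\cdots n_d}{n_1+n_2+\cdots+n_d},
\end{equation}
and the problem is to find how far this is from the truth. Much is known over $\CC$. A general $n\times n\times n$ tensor has rank asymptotic to $n^2/3$ \cite{St,Li}, and the analogous statement holds for cubical formats of every order \cite{AOP}. The maximal rank is at most $n^2/2+O(n)$ for $d=3$ \cite{AS}, and in every format it is at most twice the generic rank, over $\RR$ as well as over $\CC$ \cite{BT}. For recent work on the asymptotics of the maximal rank of three-way tensors over fields, see \cite{BM}.

These results rely on eigenvalues or on dense open sets, and neither is available over $\ZZ$. The best bound that we know of there is due to Howell \cite{Ho}, who extended Gaussian elimination to show that $\mr_R(n,n,n)$ is asymptotically at most $\frac34n^2$ for a principal ideal domain $R$. Cutting a tensor of order $d$ into tensors of order three, one gets $\frac34n^{d-1}$ from this, whereas (\ref{counting}) is $n^{d-1}/d$. The gap between these two bounds grows linearly with $d$.

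We close this gap up to a factor $2$, for all rings at once. For positive real numbers $n_1,\ldots,n_d$, put
\begin{equation}\label{def_Phi}
\Phi(n_1,\ldots,n_d):=\frac{1}{\pi^{d-1}}\vol\Big\{z\in\CC^{d-1}\ :\ |z_j|^2<n_j\ \ (j<d),\quad |z_1+\cdots+z_{d-1}|^2<n_d\Big\}.
\end{equation}

\begin{theorem}\label{main_thm}
Let $d\ge3$ and $\varepsilon>0$. There is an $n_0$ such that, for every commutative ring $R$ and every format with $n:=\max_j n_j\ge n_0$,
$$\mr_R(n_1,\ldots,n_d)\ \le\ \Phi(n_1,\ldots,n_d)+\varepsilon n^{d-1}\ \le\ \frac{2\,n_1n_2\cdots n_d}{n_1+n_2+\cdots+n_d}+\varepsilon n^{d-1}.$$
In particular,
$$\mr_R(n,n,n)\le\Big(1-\frac{3\sqrt3}{4\pi}+o(1)\Big)n^2.$$
\end{theorem}

The constant $1-\frac{3\sqrt3}{4\pi}$ equals $0.5865\ldots$ (see Table \ref{compareTable} for a comparison). The vectors in our decomposition are integer polynomials of bounded degree in the entries of $T$, so that one formula serves every ring (Corollary \ref{universal}). We do not determine the exact asymptotic constant. Whether (\ref{counting}) is asymptotically sharp over $\ZZ$ is left open, and we claim no improvement over $\RR$ or $\CC$.

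Section \ref{sect_prelim} contains the lower bound and two tools: a spanning property of generic fibre spaces, and a measure whose distribution function is $\Phi$. In Section \ref{sect_upp_bd} we cut the format into cells and give each summand a fixed part in one cell. The remaining coordinates of that summand then act linearly on the cells of $d$ rays, and its nonlinear terms fall into later cells. The measure tells us how to cover the format by such rays with almost no waste. The main difficulty is that the resulting linear systems have to be solved over $\ZZ$. We achieve this by grouping the summands into packets, in which a nilpotent shift plays the role of a generic scalar. Remarks and numerical values are collected in Subsection \ref{subsect_3-4}.

\section{Preliminaries and notations}\label{sect_prelim}

The order $d\ge3$ is fixed throughout. We write $\ee_1,\ldots,\ee_d$ for the standard basis of $\ZZ^d$ and $\one=\ee_1+\cdots+\ee_d$. Inequalities between vectors are meant coordinatewise, and $|v|=v_1+\cdots+v_d$ for $v\in\ZZ_{\ge0}^d$.

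\begin{remark}\label{lower}
For $d=3$, the bound (\ref{counting}) is in \cite{Ho}. In general, let $\kk$ be the quotient of $R$ by a maximal ideal. Every tensor over $\kk$ lifts to $R$, so $\mr_R\ge\mr_\kk$. If $r=\mr_\kk(n_1,\ldots,n_d)$, the right side of (\ref{decomp}) is a polynomial map from $\kk^{r(n_1+\cdots+n_d)}$ onto $\kk^{n_1\cdots n_d}$. We obtain (\ref{counting}) by comparing cardinalities if $\kk$ is finite, and dimensions if $\kk$ is infinite.
\end{remark}

Let $\kk$ be a field and let $\Omega$ be an extension of $\kk$ of infinite transcendence degree. For $x=(x_1,\ldots,x_d)\in(\Omega^m)^d$, the \textit{fibre space of $x$ in direction $i$} is
$$F_i(x):=x_1\otimes\cdots\otimes x_{i-1}\otimes\Omega^m\otimes x_{i+1}\otimes\cdots\otimes x_d\ \subset\ (\Omega^m)^{\otimes d}.$$
A \textit{family of type} $\mathbf r=(r_1,\ldots,r_d)$ is a collection $\mathcal T$ of pairs $(i,x)$, exactly $r_i$ of which have direction $i$. We denote the sum of their fibre spaces by $U(\mathcal T)$. Finitely many families and tuples are called \textit{generic} if all the coordinates of all their vectors are algebraically independent over $\kk$.

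Such families occur in the induction of \cite{AOP}. We need the following statement in every characteristic. Its proof adapts the stationarity argument of Blomenhofer and Casarotti \cite{BC} to several directions.

\begin{proposition}\label{span}
Suppose that $r_1+\cdots+r_d\ge m^{d-1}$. Then $U(\mathcal T)=(\Omega^m)^{\otimes d}$ for every generic family $\mathcal T$ of type at least $\mathbf r+m\one$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be a family of type $\mathbf q$ and let $x$ be a further tuple such that $(\mathcal T,x)$ is generic. Put
$$N_i(\mathcal T):=\{a\in\Omega^m\ :\ x_1\otimes\cdots\otimes x_{i-1}\otimes a\otimes x_{i+1}\otimes\cdots\otimes x_d\in U(\mathcal T)\}.$$
By genericity, $\kappa_i(\mathbf q):=\dim N_i(\mathcal T)$ depends only on $i$ and $\mathbf q$. It is nondecreasing in $\mathbf q$. We claim that
\begin{equation}\label{growth}
0<\kappa_i(\mathbf q)<m\quad\Longrightarrow\quad\kappa_i(\mathbf q+\one)>\kappa_i(\mathbf q).
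\end{equation}

Assume on the contrary that $\kappa_i(\mathbf q+\one)=\kappa_i(\mathbf q)$. Take a second family $\mathcal T'$ of type $\mathbf q$ with $(\mathcal T,\mathcal T',x)$ generic. We pass from $\mathcal T$ to $\mathcal T'$ by exchanging one member at a time for a member with the same direction. The union of two consecutive families has type between $\mathbf q$ and $\mathbf q+\one$. So the spaces $N_i$ of the two families and of their union have the same dimension, and therefore coincide. This shows that $N_i(\mathcal T)=N_i(\mathcal T')$.

Now let $g\in GL_m(\kk)$, and form $\mathcal T''$ by applying $g$ to the $i$-th vector of each member of $\mathcal T'$. Then $(\mathcal T,\mathcal T'',x)$ is generic and $N_i(\mathcal T'')=gN_i(\mathcal T')$. Hence $N_i(\mathcal T)$ is stable under $GL_m(\kk)$, and so under all off-diagonal matrix units. Such a subspace is $0$ or $\Omega^m$. This contradiction proves (\ref{growth}).

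Next, if $\kappa_i(\mathbf q)=m$, then $U(\mathcal T)$ is the whole space. Indeed, choose a basis of $\Omega^m$ in each of the $d$ factors, so that these bases together with $\mathcal T$ are generic. All $m^d$ products of basis vectors then lie in $U(\mathcal T)$.

Finally, suppose that a generic family of type $\mathbf r$ does not span, since otherwise we are done. Its fibre spaces have total dimension $m(r_1+\cdots+r_d)\ge m^d$, so their sum is not direct. One of them, say of direction $i$, meets the sum of the others nontrivially. Thus $\kappa_i(\mathbf r)\ge\kappa_i(\mathbf r-\ee_i)>0$, and (\ref{growth}) gives $\kappa_i(\mathbf r+m\one)=m$.
\end{proof}

We turn to the measure which underlies the function $\Phi$.

\begin{definition}\label{def_mu}
Give the hyperplane $H=\{z\in\CC^d: z_1+\cdots+z_d=0\}$ the measure which is $\pi^{1-d}$ times Lebesgue measure in the coordinates $z_1,\ldots,z_{d-1}$. Let $\mu$ be its image on $\RR_{\ge0}^d$ under the map $z\mapsto(|z_1|^2,\ldots,|z_d|^2)$.
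\end{definition}

By (\ref{def_Phi}) we have $\Phi(n_1,\ldots,n_d)=\mu\big(\prod_j[0,n_j)\big)$, and $\Phi$ is homogeneous of degree $d-1$. Part (2) of the next lemma is a form of the positivity phenomenon found by Szeg\H{o} \cite{Sz} in his solution of a problem of Friedrichs and Lewy. See \cite{SS} for its treatment by Gaussian integrals.

\begin{lemma}\label{rays}
The measure $\mu$ has the following properties.
\begin{enumerate}
\item Its projection to any $d-1$ of the coordinates is Lebesgue measure on $\RR_{\ge0}^{d-1}$.
\item For every Borel set $Q\subset\RR_{\ge0}^d$,
$$\sum_{i=1}^d\int \mathrm{length}\,\{\tau\ge0:\ x+\tau\ee_i\in Q\}\ d\mu(x)=\vol(Q).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Any $d-1$ of the $z_j$ are coordinates on $H$, and the changes between these coordinate systems have determinant $\pm1$. The map $z\mapsto|z|^2$ takes $\pi^{-1}$ times area on $\CC$ to length on $\RR_{\ge0}$. This gives (1).

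For (2), let $s_1,\ldots,s_d>0$. In the coordinates $z_1,\ldots,z_{d-1}$, the Hermitian form $\sum_j s_j|z_j|^2$ on $H$ has matrix $\mathrm{diag}(s_1,\ldots,s_{d-1})+s_dJ$, where $J$ is the all-ones matrix. Its determinant is $s_1\cdots s_d\sum_i s_i^{-1}$. Therefore
$$\int \exp\Big(-\sum_j s_jx_j\Big)\,d\mu(x)=\Big(s_1\cdots s_d\sum_{i=1}^d s_i^{-1}\Big)^{-1}.$$
The left side of (2), as a function of $Q$, is a measure. Its Laplace transform is the last expression multiplied by $\sum_i s_i^{-1}$, that is, $(s_1\cdots s_d)^{-1}$. Lebesgue measure on $\RR_{\ge0}^d$ has the same Laplace transform, so the two measures agree.
\end{proof}

To compare $\Phi$ with (\ref{counting}), we use the polydisc slicing theorem. Let $\DD$ be the unit disc in $\CC$.

\begin{theorem}[Oleszkiewicz and Pe{\l}czy\'nski \cite{OP}]\label{polydisc}
For every complex linear hyperplane $E\subset\CC^d$,
$$\pi^{d-1}\le\vol_{2d-2}(\DD^d\cap E)\le2\pi^{d-1}.$$
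\end{theorem}

\begin{proposition}\label{Phi_bound}
Let $E=\{w\in\CC^d:\sum_j\sqrt{n_j}\,w_j=0\}$. Then
$$\Phi(n_1,\ldots,n_d)=\frac{n_1\cdots n_d}{n_1+\cdots+n_d}\cdot\frac{\vol_{2d-2}(\DD^d\cap E)}{\pi^{d-1}}\ \le\ \frac{2\,n_1\cdots n_d}{n_1+\cdots+n_d}.$$
Moreover, $\Phi(1,1,1)=1-\frac{3\sqrt3}{4\pi}$.
\end{proposition}

\begin{proof}
Substituting $z_j=\sqrt{n_j}\,w_j$ in (\ref{def_Phi}), we see that $\pi^{d-1}\Phi$ is $n_1\cdots n_{d-1}$ times the volume of the projection of $\DD^d\cap E$ to the first $d-1$ coordinates. This projection multiplies $(2d-2)$-dimensional volume by the squared modulus of the last coordinate of the unit normal of $E$, which is $n_d/(n_1+\cdots+n_d)$. The formula follows, and Theorem \ref{polydisc} gives the inequality.

Two unit discs whose centres are at distance $r=2\cos(\varphi/2)$ meet in area $\varphi-\sin\varphi$, and $r\,dr=-\sin\varphi\,d\varphi$. Hence
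$$\Phi(1,1,1)=\frac{2}{\pi}\int_{2\pi/3}^{\pi}(\varphi-\sin\varphi)\sin\varphi\,d\varphi=\frac2\pi\Big(\frac\pi2-\frac{3\sqrt3}{8}\Big)=1-\frac{3\sqrt3}{4\pi}.$$
\end{proof}

\section{Proof of the main result}\label{sect_upp_bd}

The construction depends on four positive integers $L,K,m,e$ with $K>L>d$. They will be chosen in this order, and only $e$ will depend on the format. The argument has four parts.
\begin{enumerate}
\item Distribute packets over the cells of a grid according to $\mu$, so that every cell away from the boundary has enough packets behind it (Proposition \ref{cover}).
\item Attach vectors of integer polynomials to the packets, and solve the linear system of each such cell over $\ZZ$, apart from a thin set of coordinates (Proposition \ref{integral}).
\item Solve the cells one after another (Proposition \ref{triangular}).
\item Correct the remaining coordinates and count the summands.
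\end{enumerate}

\subsection{A covering by rays}\label{subsect_3-1}

A \textit{cell} is an element $v$ of $\{0,1,\ldots,K-1\}^d$. It is \textit{inner} if $v\ge L\one$. A cell $u$ is \textit{behind $v$ in direction $i$} if $u=v-s\ee_i$ for some integer $s\ge1$. Note that $u$ is behind $v$ in at most one direction.

\begin{definition}\label{def_packets}
For a cell $u$, put
$$\rho(u):=L^{-d}\,\mu\big(u+[-L,0)^d\big),\qquad g(u):=\Big\lceil\frac{m^{d-1}\rho(u)}{1-d/L}\Big\rceil+m.$$
Let $\Gamma$ be a finite set with a map $\gamma\mapsto u(\gamma)$ to the set of cells, such that each cell $u$ has exactly $g(u)$ preimages. The elements of $\Gamma$ are called \textit{packets}. We say that $\gamma$ is behind $v$ in direction $i$ if $u(\gamma)$ is.
\end{definition}

\begin{proposition}\label{cover}
The packets satisfy the following.
\begin{enumerate}
\item For every inner cell $v$ there is $\mathbf r\in\ZZ_{\ge0}^d$ with $r_1+\cdots+r_d\ge m^{d-1}$ such that, for each $i$, at least $r_i+m$ packets are behind $v$ in direction $i$.
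\item If $1\le K_j\le K$ for all $j$, then the number of packets with $u_j(\gamma)<K_j$ for all $j$ is at most
$$\frac{m^{d-1}\,\Phi(K_1,\ldots,K_d)}{1-d/L}+(m+1)K^d.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Since $v$ is inner, the cube $Q=v+[-L,0)^d$ lies in $\RR_{\ge0}^d$. The set $\{\tau\ge0:x+\tau\ee_i\in Q\}$ is empty unless $x_j\in[v_j-L,v_j)$ for all $j\ne i$. By Lemma \ref{rays} (1), the points $x$ with this property have $\mu$-measure $L^{d-1}$. When the set is not empty, it is an interval $[\alpha,\beta)$ with $\alpha\ge0$, and it contains at least $\beta-\alpha-1$ positive integers. So Lemma \ref{rays} (2) yields
$$L^d\le\sum_{i=1}^d\sum_{s\ge1}\mu(Q-s\ee_i)+dL^{d-1}.$$
Here $\mu(Q-s\ee_i)$ is $L^d\rho(v-s\ee_i)$ for $s\le v_i$, and it is zero for $s>v_i$. Thus
$$\sum_{i=1}^d\sum_{s=1}^{v_i}\rho(v-s\ee_i)\ge1-\frac dL.$$
As every $v_i$ is positive, (1) holds with $r_i=\sum_{s=1}^{v_i}\big(g(v-s\ee_i)-m\big)$.

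For (2), every point of $\RR^d$ lies in exactly $L^d$ of the cubes $u+[-L,0)^d$ with $u\in\ZZ^d$. If $u_j<K_j$ for all $j$, then the part of this cube in $\RR_{\ge0}^d$ is contained in $\prod_j[0,K_j)$. Hence the sum of $\rho(u)$ over these cells is at most $\Phi(K_1,\ldots,K_d)$, which gives (2).
\end{proof}

\subsection{The linear system of a cell over the integers}\label{subsect_3-2}

To begin with, attach to each packet $\gamma$ and each $j\in\{1,\ldots,d\}$ a vector $\xi_{\gamma,j}$ of $m$ new indeterminates. Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\ZZ^m$. For an inner cell $v$, let $B_v(\xi)$ be the matrix with $m^d$ rows whose columns are the tensors
\begin{equation}\label{columns}
\xi_{\gamma,1}\otimes\cdots\otimes\xi_{\gamma,i-1}\otimes\epsilon_a\otimes\xi_{\gamma,i+1}\otimes\cdots\otimes\xi_{\gamma,d},
\end{equation}
where $1\le i\le d$, $1\le a\le m$, and $\gamma$ is behind $v$ in direction $i$. By Propositions \ref{span} and \ref{cover} (1), applied with $\kk=\FF_p$, for every prime $p$ some $m^d\times m^d$ minor of $B_v(\xi)$ is nonzero modulo $p$.

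We now make a Kronecker substitution, with a separate variable $t_j$ for each factor. Put $h=m^d+1$. For each $j$, list the coordinates of all the vectors $\xi_{\gamma,j}$ in some order, and replace them by
$$t_j,\ t_j^{h},\ t_j^{h^2},\ \ldots.$$
This turns $\xi_{\gamma,j}$ into a vector $w_{\gamma,j}\in\ZZ[t_j]^m$, and $B_v(\xi)$ into a matrix $B_v(t)$ over $\ZZ[t_1,\ldots,t_d]$. A minor of $B_v(\xi)$ has degree less than $h$ in each indeterminate, so distinct monomials in it remain distinct. Consequently,
\begin{equation}\label{minor}
\text{for every prime $p$, some $m^d\times m^d$ minor of $B_v(t)$ is nonzero modulo $p$.}
\end{equation}
Fix an integer $D$ which exceeds the degree in each $t_j$ of each of these minors, for all inner cells $v$. It depends only on $d,L,K$ and $m$.

\begin{definition}\label{def_Lambda}
Let $\Lambda:=\ZZ[t_1,\ldots,t_d]/(t_1^e,\ldots,t_d^e)$. We denote by $\Lambda_0$ the subgroup of $\Lambda$ generated by the monomials $t_1^{a_1}\cdots t_d^{a_d}$ with $\min_ja_j<D$.
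\end{definition}

\begin{proposition}\label{integral}
Let $v$ be an inner cell, and let $C_v\subset\Lambda^{m^d}$ be the $\Lambda$-submodule generated by the columns of $B_v(t)$. Then
$$C_v+\Lambda_0^{m^d}=\Lambda^{m^d}.$$
\end{proposition}

\begin{proof}
The quotient of the right side by the left side is a finitely generated abelian group. It therefore suffices to prove the equality modulo each prime $p$.

By (\ref{minor}), there is a maximal minor $\Delta$ of $B_v(t)$ which is nonzero in $\FF_p[t_1,\ldots,t_d]$. Cramer's rule gives $\Delta\Lambda^{m^d}\subset C_v$. So it is enough to show that every monomial $t^a$ with $0\le a_j<e$ lies in $\Delta\Lambda+\Lambda_0+p\Lambda$.

We use descending induction on $a$ in the lexicographic order. There is nothing to prove if $\min_ja_j<D$. Otherwise, let $c\,t^b$ be the lexicographically smallest nonzero term of $\Delta$ modulo $p$. Since $b_j<D\le a_j$ for all $j$, we can multiply $\Delta$ by $t^{a-b}$. In $\Lambda/p\Lambda$, the product is $c\,t^a$ plus a linear combination of larger monomials. These are covered by the induction hypothesis, and $c$ is invertible modulo $p$.
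\end{proof}

\begin{example}\label{Ex222}
Fibre spaces of different directions can fit together over $\ZZ$ in a way in which coordinate lines cannot. Let $d=3$, $m=2$ and $\epsilon=\epsilon_1+\epsilon_2$, and consider
$$\ZZ^2\otimes\epsilon_1\otimes\epsilon_1,\qquad\ZZ^2\otimes\epsilon_2\otimes\epsilon_2,\qquad\epsilon_1\otimes\ZZ^2\otimes\epsilon,\qquad\epsilon_2\otimes\epsilon\otimes\ZZ^2.$$
The first two groups contain the basis tensors with indices $111,211,122,222$. Modulo these, the third gives $112$ and $121$, and the fourth gives $221$ and $212$. So $\ZZ^2\otimes\ZZ^2\otimes\ZZ^2$ is the direct sum of the four groups. On the other hand, a partition of $\{1,2\}^3$ into four coordinate lines has an even number of lines in each direction, so it never uses all three directions.
\end{example}

\subsection{Proof for the upper bound}\label{subsect_3-3}

Let $R$ be a commutative ring, and let $1\le K_j\le K$ for $j=1,\ldots,d$. From now on we use only the cells in $\mathcal K:=\prod_j\{0,\ldots,K_j-1\}$ and the set $\Gamma_{\mathcal K}$ of packets with $u(\gamma)\in\mathcal K$. Every packet behind a cell of $\mathcal K$ belongs to $\Gamma_{\mathcal K}$.

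Let $M_j:=(R[t_j]/(t_j^e))^m$, a free $R$-module of rank $me$. Let $V_j$ be the direct sum of $K_j$ copies of $M_j$, which we call \textit{blocks} and number from $0$ to $K_j-1$. Thus $V_j$ has a basis consisting of the vectors $t_j^b\epsilon_a$ in each block. The module $V_1\otimes\cdots\otimes V_d$ is the direct sum, over the cells $v\in\mathcal K$, of copies of
$$M_1\otimes_R\cdots\otimes_RM_d=(R\otimes_\ZZ\Lambda)^{m^d}.$$
We write $T_v$ for the component of a tensor $T$ in the cell $v$. A basis vector $t_j^b\epsilon_a$ in block $k$ of $V_j$ is called \textit{exceptional} if $k<L$ or $b<D$.

Each packet will provide $e^{d-1}$ summands, indexed by the Latin hypercube
$$\Sigma:=\{\sigma\in\{0,\ldots,e-1\}^d\ :\ \sigma_1+\cdots+\sigma_d\equiv0\pmod e\}.$$
Omitting any one coordinate maps $\Sigma$ bijectively onto $\{0,\ldots,e-1\}^{d-1}$.

\begin{definition}\label{def_summands}
For $\gamma\in\Gamma_{\mathcal K}$ and $\sigma\in\Sigma$, let $x_{\gamma,\sigma,j}\in V_j$ be the vector whose component in block $k$ is
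$$\begin{cases}
0&\text{if }k<u_j(\gamma),\\
t_j^{\sigma_j}w_{\gamma,j}&\text{if }k=u_j(\gamma),\\
y_{\gamma,\sigma,j,k}&\text{if }k>u_j(\gamma).
\end{cases}$$
The elements $y_{\gamma,\sigma,j,k}\in M_j$ are free parameters. We \textit{assign} $y_{\gamma,\sigma,j,k}$ to the cell obtained from $u(\gamma)$ by replacing its $j$-th coordinate by $k$. Finally, put
$$S(y):=\sum_{\gamma\in\Gamma_{\mathcal K}}\ \sum_{\sigma\in\Sigma}x_{\gamma,\sigma,1}\otimes\cdots\otimes x_{\gamma,\sigma,d}.$$
\end{definition}

\begin{proposition}\label{triangular}
For every $T\in V_1\otimes\cdots\otimes V_d$, the parameters $y$ can be chosen so that $T-S(y)$ is a linear combination of basis tensors each of which has an exceptional factor.
\end{proposition}

\begin{proof}
Fix a cell $v\in\mathcal K$. Consider the component in $v$ of the summand indexed by $(\gamma,\sigma)$, and write $u=u(\gamma)$. This component is zero unless $u\le v$, and it contains no parameter if $u=v$. Two cases remain.

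If $u\le v$ and the two cells differ in at least two coordinates, the component involves the parameters $y_{\gamma,\sigma,j,v_j}$ with $v_j>u_j$. Each of them is assigned to a cell $v'\le v$ with $v'\neq v$, so that $|v'|<|v|$.

If $\gamma$ is behind $v$ in direction $i$, the component is
\begin{equation}\label{linear_term}
t_1^{\sigma_1}w_{\gamma,1}\otimes\cdots\otimes y_{\gamma,\sigma,i,v_i}\otimes\cdots\otimes t_d^{\sigma_d}w_{\gamma,d},
\end{equation}
with the parameter in position $i$. The parameters which occur in this way are exactly those assigned to $v$. Denoting them by $y^{(v)}$, we obtain
\begin{equation}\label{cell_eq}
S(y)_v=\lambda_v(y^{(v)})+P_v,
\end{equation}
where $\lambda_v$ is the sum of the linear terms (\ref{linear_term}). The entries of $P_v$ are integer polynomials of degree at most $d$ in the coordinates of the parameters assigned to cells $v'$ with $|v'|<|v|$.

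Suppose that $v$ is inner, and fix $\gamma$ behind $v$ in direction $i$. As $\sigma$ runs through $\Sigma$, the exponents $(\sigma_j)_{j\ne i}$ take every possible value, and $y_{\gamma,\sigma,i,v_i}$ is an arbitrary element of $M_i$. Hence the sum of (\ref{linear_term}) over $\sigma$ ranges over all $(R\otimes\Lambda)$-linear combinations of the $m$ columns of $B_v(t)$ which belong to $\gamma$. So the image of $\lambda_v$ is the submodule generated by all the columns of $B_v(t)$. Tensoring Proposition \ref{integral} with $R$, we conclude that $\lambda_v$ is surjective modulo $(R\otimes\Lambda_0)^{m^d}$.

Now treat the cells in the order of increasing $|v|$. If $v$ is not inner, put $y^{(v)}=0$. If $v$ is inner, then $P_v$ is already determined, and we choose $y^{(v)}$ with
$$\lambda_v(y^{(v)})\equiv T_v-P_v\pmod{(R\otimes\Lambda_0)^{m^d}}.$$
By (\ref{cell_eq}), later choices do not change $S(y)_v$. At the end, $T-S(y)$ involves only basis tensors which lie in a cell that is not inner, or which have an exponent less than $D$. Each of these has an exceptional factor.
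\end{proof}

It remains to count the summands.
\medskip

\noindent\textbf{Proof of Theorem \ref{main_thm}.}
Given the format and the integers $L,K,m$, put
$$e=\Big\lceil\frac{n}{Km}\Big\rceil,\qquad N=Kme,\qquad K_j=\Big\lceil\frac{n_j}{me}\Big\rceil,\qquad N_j=K_jme.$$
Then $1\le K_j\le K$ and $n_j\le N_j\le\min(N,\,n_j+N/K)$. Pad $T$ with zeros to a tensor in $V_1\otimes\cdots\otimes V_d$. A decomposition of the padded tensor restricts to one of $T$.

Choose $y$ as in Proposition \ref{triangular}. By Proposition \ref{cover} (2) and the homogeneity of $\Phi$, the number of summands of $S(y)$ is at most
$$\frac{\Phi(N_1,\ldots,N_d)}{1-d/L}+(m+1)K^de^{d-1}.$$
Lemma \ref{rays} (1) shows that $\Phi(N_1,\ldots,N_d)\le N^{d-1}$. Applied to the slabs $n_j\le x_j<N_j$ of $[0,N)^d$, with a coordinate other than $x_j$ omitted, it also shows that
$$\Phi(N_1,\ldots,N_d)\le\Phi(n_1,\ldots,n_d)+\frac dK\,N^{d-1}.$$

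Each $V_j$ has at most $Lme+KmD$ exceptional basis vectors. So $T-S(y)$ is a sum of at most $d(Lme+KmD)$ tensors, each supported on the entries with one prescribed index. Such a tensor is a sum of at most $N^{d-2}$ tensors supported on coordinate lines, and these have rank at most one. Altogether,
$$\rank_R(T)\le\Phi(n_1,\ldots,n_d)+\Big(\frac{d}{L-d}+\frac{d(L+1)}{K}+\frac{(m+1)K}{m^{d-1}}+\frac{dD}{e}\Big)N^{d-1}.$$

Choose $L$, then $K$, then $m$, so that each of the first three terms in the parentheses is less than $\varepsilon/5$. The choice of $m$ is possible because $d\ge3$. These choices fix $D$. As $n\to\infty$, we have $e\to\infty$ and $N/n\to1$. This proves the first inequality of the theorem for all $n\ge n_0(d,\varepsilon)$, independently of $R$. The other assertions follow from Proposition \ref{Phi_bound}.
\hfill$\square$

\subsection{Remarks and computations}\label{subsect_3-4}

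\begin{remark}\label{constants}
For cubical formats, Theorem \ref{main_thm} reads $\mr_R(n,\ldots,n)\le(c_d+o(1))n^{d-1}$, where $c_d=\Phi(1,\ldots,1)$.
\begin{enumerate}
\item By (\ref{def_Phi}), $c_d$ is the probability that a sum of $d-1$ independent uniform points of the unit disc lies in the unit disc. For $d=4$, the substitution in the proof of Proposition \ref{Phi_bound} gives
$$c_4=\frac{2}{\pi^2}\int_0^\pi(\varphi-\sin\varphi)^2\sin\varphi\,d\varphi=1-\frac{16}{3\pi^2}.$$
Table \ref{compareTable} compares these constants with the earlier bounds.

\item Another distribution of the rays cannot lower the constant. Let $\nu$ be the sum of the length measures on the $d$ positive coordinate axes, and let $\omega$ be Lebesgue measure on $\RR_{\ge0}^d$. Lemma \ref{rays} (2) says that $\mu*\nu=\omega$. If a locally finite positive measure $\mu'$ on $\RR_{\ge0}^d$ satisfies the covering condition $\mu'*\nu\ge\omega$, then
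$$\mu'*\omega=\mu'*\nu*\mu\ge\omega*\mu.$$
Comparing densities and using continuity from above, we get $\mu'\big(\prod_j[0,n_j]\big)\ge\Phi(n_1,\ldots,n_d)$.

\item Coverings by full coordinate lines, known as rook coverings, were used in \cite{CGG} to bound the generic rank. For polynomial normal forms of Boolean functions, triangular elimination along a one-sided covering was used by Kirichenko \cite{Ki}; such coverings are studied in \cite{CEK}. Our elimination follows the same principle. Proposition \ref{integral} is what allows rays of different directions to share a cell with negligible loss over $\ZZ$.
\end{enumerate}
\end{remark}

\begin{table}[htb]
\centering
\begin{tabular}{lccc}
\toprule
 & $d=3$ & $d=4$ & any $d\ge3$\\
\midrule
upper bound from \cite{Ho}, principal ideal domains & $0.75$ & $0.75$ & $3/4$\\
Theorem \ref{main_thm}, all commutative rings & $0.5865\ldots$ & $0.4596\ldots$ & $c_d\le2/d$\\
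lower bound (\ref{counting}) & $0.3333\ldots$ & $0.25$ & $1/d$\\
\bottomrule
\end{tabular}
\caption{Coefficients of $n^{d-1}$ in the bounds for $\mr_R(n,\ldots,n)$. For $d>3$, the first row is obtained by cutting into tensors of order three.}\label{compareTable}
\end{table}

The proof never uses the values of the entries of $T$ to make a choice. It therefore gives a single formula, and an algorithm.

\begin{corollary}\label{universal}
Fix $d\ge3$ and $\varepsilon>0$, and let $n=\max_jn_j\ge n_0$.
\begin{enumerate}
\item The tensor whose entries are independent indeterminates has a decomposition (\ref{decomp}) with $r\le\Phi(n_1,\ldots,n_d)+\varepsilon n^{d-1}$, in which all coordinates of the $x_{l,j}$ are integer polynomials. Their degrees are bounded in terms of $d$ and $\varepsilon$.
\item Given an integer tensor, a decomposition over $\ZZ$ of this length can be computed in deterministic polynomial time.
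\end{enumerate}
\end{corollary}

\begin{proof}
For $R=\ZZ$ and an inner cell $v$, the map $\lambda_v$ induces a surjection onto the free abelian group $(\Lambda/\Lambda_0)^{m^d}$. Fix an integer right inverse of this surjection, and use it to choose $y^{(v)}$ in Proposition \ref{triangular} over the polynomial ring in the entries of $T$. By (\ref{cell_eq}) and induction, the coordinates of $y^{(v)}$ have degree at most $d^{|v|}\le d^{dK}$. The entries of $T-S(y)$ then have degree at most $d^{dK+1}$. This proves (1).

For (2), the packets and the vectors $w_{\gamma,j}$ depend only on $d$ and $\varepsilon$. Each $\lambda_v$ is an integer matrix of size polynomial in $n$ with bounded entries. A right inverse as above is found in polynomial time from the Hermite normal form \cite{KB}. The number of cells is bounded, and treating one cell takes polynomially many operations and increases the bit length of the entries at most polynomially.
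\end{proof}

\begin{thebibliography}{99}

\bibitem{AOP} H. Abo, G. Ottaviani and C. Peterson, \textit{Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc., 361 (2009), pp. 767--792.

\bibitem{AS} M. D. Atkinson and N. M. Stephens, \textit{On the maximal multiplicative complexity of a family of bilinear forms}, Linear Algebra Appl., 27 (1979), pp. 1--8.

\bibitem{BT} G. Blekherman and Z. Teitler, \textit{On maximum, typical and generic ranks}, Math. Ann., 362 (2015), pp. 1021--1031.

\bibitem{BC} A. T. Blomenhofer and A. Casarotti, \textit{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{BM} J. Buczy\'nski and M. Micha{\l}ek, \textit{The asymptotics of maximal rank of three-way tensors}, arXiv:2611.34052.

\bibitem{CGG} M. V. Catalisano, A. V. Geramita and A. Gimigliano, \textit{Ranks of tensors, secant varieties of Segre varieties and fat points}, Linear Algebra Appl., 355 (2002), pp. 263--285.

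\bibitem{CEK} J. N. Cooper, R. B. Ellis and A. B. Kahng, \textit{Asymmetric binary covering codes}, J. Combin. Theory Ser. A, 100 (2002), pp. 232--249.

\bibitem{Ho} T. D. Howell, \textit{Global properties of tensor rank}, Linear Algebra Appl., 22 (1978), pp. 9--23.

\bibitem{KB} R. Kannan and A. Bachem, \textit{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput., 8 (1979), pp. 499--507.

\bibitem{Ki} K. D. Kirichenko, \textit{An upper bound for complexity of polynomial normal forms of Boolean functions}, Discrete Math. Appl., 15 (2005), pp. 351--360.

\bibitem{Li} T. Lickteig, \textit{Typical tensorial rank}, Linear Algebra Appl., 69 (1985), pp. 95--120.

\bibitem{OP} K. Oleszkiewicz and A. Pe{\l}czy\'nski, \textit{Polydisc slicing in $\CC^n$}, Studia Math., 142 (2000), pp. 281--294.

\bibitem{SS} A. D. Scott and A. D. Sokal, \textit{Complete monotonicity for inverse powers of some combinatorially defined polynomials}, Acta Math., 213 (2014), pp. 323--392.

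\bibitem{St} V. Strassen, \textit{Rank and optimal computation of generic tensors}, Linear Algebra Appl., 52/53 (1983), pp. 645--685.

\bibitem{Sz} G. Szeg\H{o}, \textit{\"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten}, Math. Z., 37 (1933), pp. 674--688.

\end{thebibliography}

\end{document}
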